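\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\bs}{\boldsymbol}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\hd}{\tfrac{\delta}{2}}
\allowdisplaybreaks
\title{Duality transformations of type $BC$ and type $C$\\ from minors of band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
A short proof is given of the Komori\,--\,Masuda\,--\,Noumi duality transformations
for multiple elliptic hypergeometric series of types $BC$ and $C$.
The two series in each formula arise as Cauchy\,--\,Binet expansions of one determinant.
The same argument extends the $BC$ formula to series of different degrees
with no condition on the parameters other than balancing.
\end{abstract}

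\section{Introduction}
The theory of elliptic hypergeometric series began with the summation and transformation formulas
of Frenkel\,--\,Turaev \cite{FT}, and was extended to root systems by Warnaar \cite{W},
Rosengren \cite{Ro1} and others.
Some of the multiple transformations equate an $m$-fold sum with an $n$-fold sum.
They are called \emph{duality transformations}; the one of type $A$ is due to
Kajihara\,--\,Noumi \cite{KN} and Rosengren \cite{Ro2}.

The dualities of types $BC$ and $C$ were established by Komori\,--\,Masuda\,--\,Noumi \cite{KMN}.
Their main result is the $BC$ formula for multi-indices of equal degree \cite[Theorem 5.1]{KMN}.
It is accompanied by a formula for different degrees under an extra constraint \cite[Theorem 5.4]{KMN}
and by the formula of type $C$ \cite[Theorem 4.2]{KMN}.
Their proof first obtains identities between sums over subsets, and then specializes the variables
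to arithmetic progressions. Most of the work lies in the second stage.
One classifies the sequences of signs $+,0,-$ that survive, compares the patterns $+-$ and $00$,
sums over the positions of these patterns, and simplifies the products attached to all pairs of progressions.
Different degrees require a further specialization, carried out separately for the two types.
The identity of type $C$ on subsets had also been proved by Rains \cite[Theorem 7.9]{Ra},
but the specialization is still needed to pass from it to multi-indices.
We know of no other proof of the $BC$ formula.

In this paper we prove all three theorems without forming sums over sign sequences.
On an arithmetic progression a difference operator is a band matrix,
with one (type $C$) or two (type $BC$) more columns than rows.
The summation indices of the series are the positions of the columns deleted in a maximal minor.
The tridiagonal determinants in the $BC$ formula are diagonal blocks of these minors,
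and the shifted factorials are quotients of residues of a function of one variable.
When the degrees differ, the extra factor is the determinant of the operator on a finite-dimensional
invariant space. This removes the constraint from \cite[Theorem 5.4]{KMN},
an extension we have not seen elsewhere.
From the literature we use only the basic properties of the sigma function,
the residue theorem and Cauchy's determinant.

The idea of combining a one-variable kernel identity with Cauchy's determinant belongs to \cite{KMN},
following \cite{KN}; the case $l=0$ of Theorems \ref{thm:kernel} and \ref{thm:det} below is theirs,
and is proved again here.
The invariant spaces go back to Sklyanin \cite{S}, and Rains\,--\,Ruijsenaars \cite{RR} derive their
invariance from kernel identities.
Expansions of Cauchy\,--\,Binet type are applied to other elliptic hypergeometric identities
in \cite{RS,Ro3}, and the maximal minors of a matrix with two nonzero diagonals are used
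for partition identities in \cite{Y}.
Lemma \ref{lem:holes}\,(1) is the familiar particle--hole transformation; see \cite[Section 3.2]{BKMM}.

Section 2 proves the kernel identity by one residue computation.
Section 3 turns it into an identity of determinants and expands these along arithmetic progressions.
The formulas of type $C$ (Theorem \ref{thm:C}) and of type $BC$
(Theorem \ref{thm:BC} and Corollary \ref{cor:BC}) are read off in Sections 4 and 5.
For the main theorem of \cite{KMN} alone, the reader may put $d=2$, $l=0$ and $g=1$ throughout,
and skip Subsection 3.3, Section 4 and Subsection 5.2.

\section{A kernel identity in one variable}
This section treats the difference operators of types $C_1$ and $BC_1$ together.

\subsection{The operators and their kernel function}
Let $\Omega=\mathbb{Z}\omega_1\oplus\mathbb{Z}\omega_2$ be a lattice in $\mathbb{C}$, with Weierstrass
functions $\sigma$ and $\wp$.
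Put $e(u)=\exp(2\pi\sqrt{-1}u)$ and $[u]=e(\kappa u^2)\sigma(u)$, where $\kappa\in\mathbb{C}$ is arbitrary,
and write $[x\pm y]=[x+y][x-y]$.
The entire function $[u]=u+O(u^3)$ is odd, its zeros are simple and form $\Omega$, and
\begin{align}
[u+\omega]&=\epsilon_\omega\, e\bigl(\eta_\omega(u+\tfrac{\omega}{2})\bigr)[u]
\qquad(\omega\in\Omega),\label{eq:quasi}\\
[x\pm y]&=[x]^2[y]^2\bigl(\wp(y)-\wp(x)\bigr),\label{eq:wp}
\end{align}
with constants $\epsilon_\omega=\pm1$ and $\eta_\omega\in\mathbb{C}$.
Thus $[x\pm y]$ is even in each variable and changes sign when they are exchanged.
Fix $\delta$ with $k\delta\notin\Omega$ for all integers $k\neq0$, and set
\[
[u]_k=\prod_{s=0}^{k-1}[u+s\delta],\qquad f(u)_k=\prod_{s=0}^{k-1}f(u+s\delta).
\]
All formulas are identities of meromorphic functions, so variables and parameters may be taken generic,
subject to the stated conditions.

Let $d=1$ for type $C$ and $d=2$ for type $BC$, and put $\gamma=d\delta/2$.
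For $\bs a=(a_0,\dots,a_{4d-1})$ we write $|\bs a|=\sum_pa_p$ and define $\bs b$ by $b_p=\gamma-a_p$.
The operator is
\begin{gather*}
L(x;\bs a)f(x)=A^+(x;\bs a)f(x+\gamma)+A^0(x;\bs a)f(x)+A^-(x;\bs a)f(x-\gamma),\\
A^+(x;\bs a)=\frac{\prod_p[x+a_p]}{[2x]_d},\qquad A^-(x;\bs a)=A^+(-x;\bs a).
\end{gather*}
For $d=1$ we take $A^0=0$.
For $d=2$ put $\omega_0=0$, $\omega_3=-\omega_1-\omega_2$, $\epsilon_r=\epsilon_{\omega_r}$,
$\eta_r=\eta_{\omega_r}$ and $\theta_r=(\omega_r-\delta)/2$, and take $A^0=\sum_{r=0}^3A^0_r$ with
\[
A^0_r(x;\bs a)=\frac{G_r(\bs a)\,[x\pm c_r]}{[\theta_r\pm x][\theta_r\pm c_r]},\qquad
G_r(\bs a)=\tfrac12\epsilon_r\,e\bigl((\delta-\tfrac{\omega_r}{2}-\tfrac{|\bs a|}{2})\eta_r\bigr)
\prod_{p=0}^7[\theta_r+a_p].
\]
The constants $c_0,\dots,c_3$ are arbitrary, and are the same for $\bs a$ and $\bs b$.
For $d=1$ and $d=2$ these are the operators $R(x;\bs a)$ and $L(x;\bs a|\bs c)$ of \cite{KMN}, respectively.

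For an integer $l\ge0$, let $V_l$ be the $l$-dimensional space of the functions $[x]^{2l-2}P(\wp(x))$,
where $P$ is a polynomial of degree less than $l$. Choose generic points $v_1,\dots,v_l$ and put
\[
g(x)=\prod_{j=1}^l[x\pm v_j],\qquad f_j(x)=\frac{g(x)}{[x\pm v_j]},\qquad
K(x,y)=\frac{g(x)}{g(y)[x\pm y]}.
\]
By \eqref{eq:wp}, $f_1,\dots,f_l$ is a Lagrange basis of $V_l$.

\begin{theo}\label{thm:kernel}
Assume the balancing condition $|\bs a|=2(d-l)\gamma$.\\
{\rm(1)} As a function of $x$, $L(x;\bs a)K(x,y)-(-1)^dL(y;\bs b)K(x,y)$ belongs to $V_l$.\\
{\rm(2)} The operator $L(x;\bs a)$ maps $V_l$ to itself.
\end{theo}

We denote the determinant of $L(x;\bs a)$ on $V_l$ by $D_l(\bs a)$. In particular $D_0(\bs a)=1$.

\subsection{Proof by residues}
Consider
\[
\varphi(u)=[2u]A^+(u;\bs a)\,K(x,u)\,K(u+\gamma,y).
\]
By \eqref{eq:quasi}, the shift $u\mapsto u+\omega$ multiplies $[2u]A^+(u;\bs a)$ by
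$e((4u+2\omega+|\bs a|-2(d-1)\gamma)\eta_\omega)$, and the product of the two kernels by
$e((-4u-2\omega+2(l-1)\gamma)\eta_\omega)$.
Hence $\varphi$ is elliptic. Its poles are simple, with residues
\[
\begin{array}{ll}
-A^{\pm}(x;\bs a)K(x\pm\gamma,y)&\text{at }u=\pm x,\\[3pt]
(-1)^dA^{\pm}(y;\bs b)K(x,y\pm\gamma)&\text{at }u=-\gamma\mp y,\\[3pt]
A^{\pm}(v_j;\bs a)K(v_j\pm\gamma,y)f_j(x)/f_j(v_j)&\text{at }u=\pm v_j,\\[3pt]
\bigl(A^0_r(y;\bs b)-A^0_r(x;\bs a)\bigr)K(x,y)&\text{at }u=\theta_r\quad(\text{only for }d=2).
\end{array}
\]
In this table and in the rest of this proof, $\pm$ outside square brackets is a choice of sign.
The first three lines follow by substitution. For the second, note that
$[2u]A^+(u;\bs a)=(-1)^{d-1}[2y]A^+(y;\bs b)$ at $u=-\gamma-y$.

For the last line, $1/[2u+\delta]$ has residue $\frac12\epsilon_re(-\omega_r\eta_r/2)$ at $\theta_r$.
Since $\theta_r+\delta=\omega_r-\theta_r$, formula \eqref{eq:quasi} gives
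$K(\theta_r+\delta,y)=e((l-1)\delta\eta_r)K(\theta_r,y)$, and $(l-1)\delta=\delta-|\bs a|/2$.
The residue of $\varphi$ is therefore
\[
G_r(\bs a)K(x,\theta_r)K(\theta_r,y)
=-\frac{G_r(\bs a)[x\pm y]}{[\theta_r\pm x][\theta_r\pm y]}K(x,y)
=\bigl(A^0_r(y;\bs a)-A^0_r(x;\bs a)\bigr)K(x,y),
\]
the second equality coming from \eqref{eq:wp}.
Finally $G_r(\bs b)=G_r(\bs a)$, because $|\bs b|=8\delta-|\bs a|$ and
$[\theta_r+b_p]=-\epsilon_re((\hd-a_p)\eta_r)[\theta_r+a_p]$.

The residues add up to zero, that is,
\[
L(x;\bs a)K(x,y)-(-1)^dL(y;\bs b)K(x,y)
=\sum_{j=1}^l\frac{f_j(x)}{f_j(v_j)}\sum_{\pm}A^{\pm}(v_j;\bs a)K(v_j\pm\gamma,y).
\]
This proves (1). Now multiply by $g(y)$ and let $y\to v_k$.
Then $g(y)K(x,y)\to f_k(x)$ and $g(y)K(x,y\pm\gamma)\to0$, while the right-hand side tends to an element of $V_l$.
So $L(x;\bs a)f_k\in V_l$, which proves (2).\qed

\section{Duality as an identity of determinants}
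In this section we obtain the identity underlying all the transformations,
and prepare its expansion along arithmetic progressions.

\subsection{The determinant identity}
For $z=(z_1,\dots,z_M)$ and $w=(w_1,\dots,w_N)$ put
\[
\Delta(z)=\prod_{i<j}[z_i\pm z_j],\qquad
\Psi(z|w)=\frac{\Delta(z)\Delta(w)}{\prod_{i,k}[z_i\pm w_k]},\qquad
\cL(z;\bs a)=\prod_{i=1}^ML(z_i;\bs a).
\]
Note that $\Psi(w|z)=(-1)^{MN}\Psi(z|w)$.
When $M=N$, substitution of \eqref{eq:wp} in Cauchy's evaluation of $\det(1/(X_i-Y_j))$ gives
$\det(1/[z_i\pm w_k])=(-1)^{\binom M2}\Psi(z|w)$.
For $l=M-N\ge0$ we apply this to $z$ and $(w,v)$, multiply the $i$-th row by $g(z_i)$,
and divide the $k$-th column by $g(w_k)$ for $k\le N$. The result is
\[
\det\bigl(K(z_i,w_k)\bigm|f_j(z_i)\bigr)=(-1)^{\binom M2}\Delta(v)\,\Psi(z|w),
\]
where the matrix has $N$ columns of the first kind and $l$ of the second.
The operator $\cL(z;\bs a)$ acts on this determinant row by row, and $\cL(w;\bs b)$ acts column by column.
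Under the balancing condition, Theorem \ref{thm:kernel} says that
\[
\bigl(L(z_i;\bs a)K(z_i,w_k)\bigm|L(z_i;\bs a)f_j(z_i)\bigr)
=\bigl(L(w_k;\bs b)K(z_i,w_k)\bigm|f_j(z_i)\bigr)
\begin{pmatrix}(-1)^dI_N&0\\ *&\Lambda\end{pmatrix},
\]
where $\Lambda$ is the matrix of $L(x;\bs a)$ on $V_l$. Taking determinants proves the next theorem.

\begin{theo}\label{thm:det}
If $l=M-N\ge0$ and $|\bs a|=2(d-l)\gamma$, then
\[
\cL(z;\bs a)\Psi(z|w)=(-1)^{dN}D_l(\bs a)\,\cL(w;\bs b)\Psi(z|w).
\]
\end{theo}

\subsection{Expansion over holes}
For $x\in\mathbb{C}^m$ and $\alpha\in\mathbb{N}^m$, let $(x)_\alpha$ be the list formed by the
\emph{strings} $x_i,x_i+\delta,\dots,x_i+(\alpha_i-1)\delta$ for $i=1,\dots,m$, in this order.
A scalar added to a list is added to every entry, and sublists keep their order.

Let $z=(x)_\alpha$. The values of $L(\,\cdot\,;\bs a)f$ on $z$ are obtained from the values of $f$ on the longer list
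$Z=(x-\gamma)_{\alpha+d}$ by a matrix $B$.
This matrix is block diagonal. Its $i$-th block has $\alpha_i$ rows and $\alpha_i+d$ columns, and each row
carries $A^-,A^+$ (if $d=1$) or $A^-,A^0,A^+$ (if $d=2$) in consecutive columns.
Since $\Psi$ is alternating in $z$, collecting the terms with the same set of arguments gives the
Cauchy\,--\,Binet expansion
\begin{equation}\label{eq:CB}
\cL(z;\bs a)\Psi(z|w)=\sum_H\det B^H\cdot\Psi(Z\setminus H|w).
\end{equation}
Here $B^H$ is $B$ with the columns $H\subset Z$ deleted.
Its determinant vanishes unless $H$ has exactly $d$ points in each string, and is then the product of the minors of the blocks.
We call the points of $H$ \emph{holes}.

The factor $\Psi(Z\setminus H|w)$ is governed by the weight
\[
\rho_Z(h)=\frac{\prod_k[h\pm w_k]}{\prod_{u\in Z,\,u\neq h}[h\pm u]}\qquad(h\in Z).
\]
For $\xi\in\mathbb{C}^m$, $y\in\mathbb{C}^n$, $\beta\in\mathbb{N}^n$ and $0\le\nu\le\alpha$ (componentwise), define
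\begin{align}
W^{\alpha,\beta}_\nu(\xi|y)={}&\prod_{i=1}^m\frac{[2\xi_i+2\nu_i\delta]}{[2\xi_i]}
\prod_{i,j=1}^m\frac{[\xi_i+\xi_j]_{\nu_i}[\xi_i-\xi_j-\alpha_j\delta]_{\nu_i}}
{[\xi_i+\xi_j+(\alpha_j+1)\delta]_{\nu_i}[\xi_i-\xi_j+\delta]_{\nu_i}}\nonumber\\
&\cdot\prod_{i=1}^m\prod_{k=1}^n\frac{[\xi_i+y_k+\beta_k\delta]_{\nu_i}[\xi_i-y_k+\delta]_{\nu_i}}
{[\xi_i+y_k]_{\nu_i}[\xi_i-y_k-(\beta_k-1)\delta]_{\nu_i}}.\label{eq:W}
\end{align}

\begin{lemm}\label{lem:holes}
{\rm(1)} For a list $Z$ and a sublist $H$, with $\iota(h)$ the number of points of $Z$ before $h$,
\[
\Psi(Z\setminus H|w)=\Psi(Z|w)\,\Delta(H)\prod_{h\in H}(-1)^{\iota(h)}\rho_Z(h).
\]
{\rm(2)} If $Z=(\xi)_{\alpha+1}$ and $w=(y)_\beta$, then
$\prod_i\rho_Z(\xi_i+\nu_i\delta)/\rho_Z(\xi_i)=W^{\alpha,\beta}_\nu(\xi|y)$.
\end{lemm}

\begin{proof}
(1) The factors of $\Delta(Z)$ involving $h$ have product $(-1)^{\iota(h)}\prod_{u\neq h}[h\pm u]$.
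Dividing $\Delta(Z)$ by this product for every $h\in H$ removes the factors of $\Delta(H)$ twice,
and so leaves $\Delta(Z\setminus H)/\Delta(H)$.
The numerator of $\rho_Z(h)$ cancels the factors $[h\pm w_k]$ in $\Psi(Z|w)$.

(2) The function $\psi(u)=\prod_k[u\pm w_k]/\prod_{t\in Z}[u\pm t]$ has residue $\rho_Z(h)/[2h]$ at $h\in Z$. Thus
\[
\frac{\rho_Z(\xi_i+s\delta)}{\rho_Z(\xi_i)}
=\frac{[2\xi_i+2s\delta]}{[2\xi_i]}\lim_{u\to\xi_i}\frac{\psi(u+s\delta)}{\psi(u)}\qquad(0\le s\le\alpha_i).
\]
For one string, $\pi(u)=\prod_{r=0}^{q-1}[u\pm(t+r\delta)]$ telescopes:
\[
\frac{\pi(u+s\delta)}{\pi(u)}=\frac{[u+t+q\delta]_s[u-t+\delta]_s}{[u+t]_s[u-t-(q-1)\delta]_s}.
\]
Use this with $(t,q)=(y_k,\beta_k)$ in the numerator of $\psi$ and $(t,q)=(\xi_j,\alpha_j+1)$ in its denominator.
\end{proof}

\subsection{The factor $D_l$ in two cases}
For a single string $z=(\zeta,\zeta+\delta,\dots,\zeta+(l-1)\delta)$ we have
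\begin{equation}\label{eq:top}
\frac{\Delta(z+\gamma)}{\Delta(z)}\,A^+(\zeta;\bs a)_l
=\frac{\prod_p[\zeta+a_p]_l}{\prod_{r=0}^{d-1}[2\zeta+r\delta]_l}.
\end{equation}
Indeed, the point $\zeta+t\delta$ and its predecessors contribute to $\Delta(z+\gamma)/\Delta(z)$ the factor
\[
\prod_{s=0}^{t-1}\frac{[2\zeta+(s+t+d)\delta]}{[2\zeta+(s+t)\delta]}=\frac{[2\zeta+2t\delta]_d}{[2\zeta+t\delta]_d},
\]
whose numerator cancels the denominator of $A^+(\zeta+t\delta;\bs a)$.

\begin{lemm}\label{lem:D}
Let $|\bs a|=2(d-l)\gamma$. If $d=2$, suppose also that $a_7=a_0+\delta$ and $c_0=\dots=c_3=a_0$. Then
$D_l(\bs a)=\prod_{p=1}^{3d}[a_0+a_p]_l$.
\end{lemm}

\begin{proof}
For $N=0$, Theorem \ref{thm:det} reads $\cL(z;\bs a)\Delta(z)=D_l(\bs a)\Delta(z)$.
Take for $z$ the string starting at $a_0$.
The first $d$ columns of $B$ vanish, since $A^-(a_0;\bs a)=0$ and, for $d=2$,
$A^0(a_0;\bs a)=A^-(a_0+\delta;\bs a)=0$.
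So \eqref{eq:CB} has a single term, with $Z\setminus H=z+\gamma$ and $\det B^H=A^+(a_0;\bs a)_l$.
Hence $D_l(\bs a)$ is \eqref{eq:top} at $\zeta=a_0$, where the denominator cancels the factors with $p=0$ and,
for $d=2$, $p=7$.
\end{proof}

\section{The duality transformation of type $C$}
Here $d=1$, $|\alpha|=M$, $|\beta|=N$, $l=M-N$ and $|\bs a|=(1-l)\delta$.
We first put Theorem \ref{thm:det} and Lemma \ref{lem:D} in a form valid for both signs of $l$:
\begin{equation}\label{eq:Cop}
\prod_{1\le p<q\le3}[b_p+b_q]_N\cdot\cL(z;\bs a)\Psi(z|w)
=(-1)^N\prod_{p=1}^3[a_0+a_p]_M\cdot\cL(w;\bs b)\Psi(z|w).
\end{equation}
If $\{p,q,r\}=\{1,2,3\}$, then $b_p+b_q=a_0+a_r+l\delta$.
For $l\ge0$ this gives $[a_0+a_r]_M=[a_0+a_r]_l[b_p+b_q]_N$, whence \eqref{eq:Cop}.
For $l<0$ it gives $[b_p+b_q]_N=(-1)^l[b_0+b_r]_{-l}[a_0+a_r]_M$, and \eqref{eq:Cop} follows from the
same two results with $(z,\bs a)$ and $(w,\bs b)$ exchanged.

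Now take $z=(x+\hd)_\alpha$ and $w=(y+\hd)_\beta$, so that $Z=(x)_{\alpha+1}$.
The holes are $H=x+\mu\delta$ with $0\le\mu\le\alpha$, and $Z\setminus H=z+\hd$ for $\mu=0$.
Deleting a column splits a bidiagonal block into two triangular ones, so
\[
\det B^H=\prod_iA^-(x_i+\hd;\bs a)_{\mu_i}A^+(x_i+\hd+\mu_i\delta;\bs a)_{\alpha_i-\mu_i}.
\]
We have $A^-(u;\bs a)/A^+(u;\bs a)=-\prod_p[u-a_p]/[u+a_p]$, and the resulting sign $(-1)^{|\mu|}$ cancels
the one from Lemma \ref{lem:holes}\,(1).
By that lemma, the sum \eqref{eq:CB} is its term with $\mu=0$ multiplied by
\[
\Phi_{\alpha,\beta}(x|y;\bs a)=\sum_{0\le\mu\le\alpha}\frac{\Delta(x+\mu\delta)}{\Delta(x)}\,
W^{\alpha,\beta}_\mu(x|y+\hd)\prod_{i=1}^m\prod_{p=0}^3\frac{[x_i+\hd-a_p]_{\mu_i}}{[x_i+\hd+a_p]_{\mu_i}}.
\]
The term with $\mu=0$ is $P_\alpha(x;\bs a)\Delta(z)\Delta(w)/\prod_{i,k}[z_i+\hd\pm w_k]$, where
\[
P_\alpha(x;\bs a)=\frac{\Delta(z+\hd)}{\Delta(z)}\prod_{i=1}^MA^+(z_i;\bs a)
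=\prod_{i=1}^m\frac{\prod_{p=0}^3[x_i+\hd+a_p]_{\alpha_i}}{[2x_i+\delta]_{\alpha_i}}
\prod_{1\le i<j\le m}\frac{[x_i+x_j+(\alpha_j+1)\delta]_{\alpha_i}}{[x_i+x_j+\delta]_{\alpha_i}}
\]
by \eqref{eq:top} within a string and telescoping between two strings.
In the same way,
\[
\cL(w;\bs b)\Psi(z|w)=P_\beta(y;\bs b)\Phi_{\beta,\alpha}(y|x;\bs b)\,
\frac{\Delta(z)\Delta(w)}{\prod_{i,k}[z_i\pm(w_k+\hd)]}.
\]
The quotient of the two denominators is $\prod_{i,k}[w_k-z_i-\hd]/[w_k-z_i+\hd]$,
which telescopes along each string of $z$. Thus \eqref{eq:Cop} becomes \cite[Theorem 4.2]{KMN}:

\begin{theo}[Type $C$]\label{thm:C}
Let $\alpha\in\mathbb{N}^m$ and $\beta\in\mathbb{N}^n$ have degrees $M$ and $N$.
If $a_0+\dots+a_3=(N-M+1)\delta$ and $b_p=\hd-a_p$, then
\begin{multline*}
\prod_{1\le p<q\le3}[b_p+b_q]_N\;P_\alpha(x;\bs a)\,\Phi_{\alpha,\beta}(x|y;\bs a)\\
=(-1)^N\prod_{p=1}^3[a_0+a_p]_M
\prod_{i=1}^m\prod_{k=1}^n\frac{[y_k-x_i+\hd-\alpha_i\delta]_{\beta_k}}{[y_k-x_i+\hd]_{\beta_k}}\;
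P_\beta(y;\bs b)\,\Phi_{\beta,\alpha}(y|x;\bs b).
\end{multline*}
\end{theo}

\section{The duality transformation of type $BC$}
\subsection{General parameters}
Let $d=2$, $z=(x)_\alpha$ and $w=(y)_\beta$.
The $i$-th string of $Z$ runs from $x^-_i=x_i-\delta$ to $x^+_i=x_i+\alpha_i\delta$, and its two holes are
\[
h^-_i=x_i+(\nu_i-1)\delta,\qquad h^+_i=x_i+\mu_i\delta\qquad(0\le\nu_i\le\mu_i\le\alpha_i).
\]
For $\nu=0$ and $\mu=\alpha$ the holes are the end points, and $Z\setminus H=z$.

We first compute the minor of the $i$-th block.
The $\nu_i$ columns before $h^-_i$ meet only the first $\nu_i$ rows, where they form a triangular matrix
with diagonal entries $A^-$.
The $\alpha_i-\mu_i$ columns after $h^+_i$ meet only the last $\alpha_i-\mu_i$ rows, where they form a
triangular matrix with diagonal entries $A^+$.
The remaining rows and columns form a tridiagonal matrix. Hence
\begin{equation}\label{eq:minor}
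\det B^H=\prod_{i=1}^mA^-(x_i;\bs a)_{\nu_i}\;C_{\mu_i-\nu_i}(x_i+\nu_i\delta;\bs a)\;
A^+(x_i+\mu_i\delta;\bs a)_{\alpha_i-\mu_i},
\end{equation}
where, with $A^\epsilon_s=A^\epsilon(u+s\delta;\bs a)$,
\[
C_k(u;\bs a)=\det\begin{pmatrix}
A^0_0&A^+_0\\ A^-_1&A^0_1&\ddots\\ &\ddots&\ddots&A^+_{k-2}\\ &&A^-_{k-1}&A^0_{k-1}
\end{pmatrix},\qquad C_0=1.
\]
In the Leibniz expansion of $C_k$ only products of disjoint transpositions $(s-1,s)$ occur.
Each transposition contributes $-A^+_{s-1}A^-_s$ and each fixed point contributes $A^0_s$.
This expansion is the sum by which $C_k$ is defined in \cite[Theorem 5.1]{KMN}.

Next we compute the weights.
Removing the points $x^+_j$ from $Z$ leaves $(x^-)_{\alpha+1}$.
Removing the points $x^-_j$ instead and changing all signs leaves the points of $(-x^+)_{\alpha+1}$,
while $-w$ consists of the points of $(y^*)_\beta$, where $y^*_k=-y_k-(\beta_k-1)\delta$.
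Since $[h\pm u]$ is even in both variables, Lemma \ref{lem:holes}\,(2) applies in both cases:
\begin{align*}
\prod_i\frac{\rho_Z(h^-_i)}{\rho_Z(x^-_i)}&=W^{\alpha,\beta}_\nu(x^-|y)
\prod_{i,j}\frac{[x^-_i\pm x^+_j]}{[h^-_i\pm x^+_j]},\\
\prod_j\frac{\rho_Z(h^+_j)}{\rho_Z(x^+_j)}&=W^{\alpha,\beta}_{\alpha-\mu}(-x^+|y^*)
\prod_{i,j}\frac{[x^-_i\pm x^+_j]}{[x^-_i\pm h^+_j]}.
\end{align*}
Moreover, $\Delta(H)$ equals $\Delta(h^-)\Delta(h^+)\prod_{i,j}[h^-_i\pm h^+_j]$ up to a sign independent of
$\nu$ and $\mu$, and the holes lie a total of $|\nu|+|\alpha-\mu|$ steps from the end points.
We insert these facts in Lemma \ref{lem:holes}\,(1), and combine it with \eqref{eq:CB} and \eqref{eq:minor}.
The quotient $\cL(z;\bs a)\Psi(z|w)/\Psi(z|w)$ is then
\begin{align}
F_{\alpha,\beta}(x|y;\bs a)={}&\sum_{0\le\nu\le\mu\le\alpha}(-1)^{|\nu|+|\alpha-\mu|}
\prod_{i=1}^mA^-(x_i;\bs a)_{\nu_i}A^+(x_i+\mu_i\delta;\bs a)_{\alpha_i-\mu_i}
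C_{\mu_i-\nu_i}(x_i+\nu_i\delta;\bs a)\nonumber\\
&\cdot\frac{\Delta(h^-)\Delta(h^+)}{\Delta(x^-)\Delta(x^+)}
\prod_{i,j=1}^m\frac{[x^-_i\pm x^+_j][h^-_i\pm h^+_j]}{[x^-_i\pm h^+_j][h^-_i\pm x^+_j]}\;
W^{\alpha,\beta}_\nu(x^-|y)\,W^{\alpha,\beta}_{\alpha-\mu}(-x^+|y^*).\label{eq:F}
\end{align}
This computation used neither the balancing condition nor any relation between $|\alpha|$ and $|\beta|$.
It therefore also evaluates $\cL(w;\bs b)\Psi(z|w)/\Psi(z|w)$ as $F_{\beta,\alpha}(y|x;\bs b)$,
and Theorem \ref{thm:det} yields the main result.

\begin{theo}[Type $BC$]\label{thm:BC}
Let $\alpha\in\mathbb{N}^m$ and $\beta\in\mathbb{N}^n$ with $l=|\alpha|-|\beta|\ge0$, and let $c_0,\dots,c_3$ be arbitrary.
If $a_0+\dots+a_7=(4-2l)\delta$ and $b_p=\delta-a_p$, then
\[
F_{\alpha,\beta}(x|y;\bs a)=D_l(\bs a)\,F_{\beta,\alpha}(y|x;\bs b).
\]
In particular, $F_{\alpha,\beta}(x|y;\bs a)=F_{\beta,\alpha}(y|x;\bs b)$ when $|\alpha|=|\beta|$ and
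$a_0+\dots+a_7=4\delta$.
\end{theo}

The last assertion is \cite[Theorem 5.1]{KMN}, and \eqref{eq:F} agrees term by term with the sum printed there.
To make the comparison immediate, we write out the last two factors from \eqref{eq:W}:
\begin{align*}
W^{\alpha,\beta}_\nu(x^-|y)={}&\prod_i\frac{[2x_i+2(\nu_i-1)\delta]}{[2x_i-2\delta]}
\prod_{i,j}\frac{[x_i+x_j-2\delta]_{\nu_i}[x_i-x_j-\alpha_j\delta]_{\nu_i}}
{[x_i+x_j+(\alpha_j-1)\delta]_{\nu_i}[x_i-x_j+\delta]_{\nu_i}}\\
&\cdot\prod_{i,k}\frac{[x_i+y_k+(\beta_k-1)\delta]_{\nu_i}[x_i-y_k]_{\nu_i}}
{[x_i+y_k-\delta]_{\nu_i}[x_i-y_k-\beta_k\delta]_{\nu_i}},\\
W^{\alpha,\beta}_{\tau}(-x^+|y^*)={}&\prod_i\frac{[2x_i+2\mu_i\delta]}{[2x_i+2\alpha_i\delta]}
\prod_{i,j}\frac{[-x_i-x_j-(\alpha_i+\alpha_j)\delta]_{\tau_i}[-x_i+x_j-\alpha_i\delta]_{\tau_i}}
{[-x_i-x_j-(\alpha_i-1)\delta]_{\tau_i}[-x_i+x_j+(\alpha_j-\alpha_i+1)\delta]_{\tau_i}}\\
&\cdot\prod_{i,k}\frac{[-x_i-y_k-(\alpha_i-1)\delta]_{\tau_i}[-x_i+y_k-(\alpha_i-\beta_k)\delta]_{\tau_i}}
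{[-x_i-y_k-(\alpha_i+\beta_k-1)\delta]_{\tau_i}[-x_i+y_k-\alpha_i\delta]_{\tau_i}},
\end{align*}
where $\tau=\alpha-\mu$.

\subsection{The specialization $a_7=a_0+\delta$}
Lemma \ref{lem:D} turns the factor in Theorem \ref{thm:BC} into a product.

\begin{coro}\label{cor:BC}
In Theorem \ref{thm:BC}, suppose that $a_7=a_0+\delta$ and $c_0=\dots=c_3=a_0$. Then
\[
F_{\alpha,\beta}(x|y;\bs a)=\prod_{p=1}^6[a_0+a_p]_{|\alpha|-|\beta|}\;F_{\beta,\alpha}(y|x;\bs b).
\]
\end{coro}

This is \cite[Theorem 5.4]{KMN}. There $b_0$ and $b_7$ are interchanged, and the right-hand side is written with
$c_r=\delta-a_7=-a_0$. Neither change has any effect, because the coefficients are symmetric in the $b_p$ and
even in each $c_r$.

\end{document}
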